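\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\uu}{\mathtt u}
\newcommand{\vv}{\mathsf v}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Var}{Var}

\title{The cost of searching for the minimum of the branching random walk and the tail of the derivative martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

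\begin{document}
\maketitle

\begin{abstract}
How many steps of a branching random walk must be inspected in order to find a nearly minimal path of length $n$? We solve this problem, which goes back to Karp and Pearl, for all adaptive algorithms, including those that inspect the edges in an arbitrary order. Inspecting out of order never helps, and a greedy search is optimal up to an error bounded in $n$. The number of queries needed to find a path of slope $\eps$ has a sharp threshold $N^*(\eps)n$, given by an exact formula. For non-arithmetic steps, $N^*(\eps)\sim c\,\eps^{3/2}e^{\pi\sigma/\sqrt{2\eps}}$ as $\eps\to0$, where $c$ is explicit in terms of the tail of the derivative martingale. We also determine the lowest position that can be reached with any given budget, up to an error which is at most of the order of the true minimum.
\end{abstract}

\noindent{\bf Key words or phrases:} branching random walk, derivative martingale, query complexity, greedy search.

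\noindent{\bf MSC 2020 subject classifications:} 60J80, 68Q25, 60G50, 60G40.

\section{Introduction}

We work with the branching random walk with independent steps. Let $\T$ be the tree, rooted at $\varnothing$, in which every vertex has $d\ge2$ children. Each edge $e$ carries a weight $X_e$, and the weights are independent copies of a real random variable $X$. A vertex $u$ has a generation $|u|$ and a position $V(u)$, which is the sum of the weights between $\varnothing$ and $u$. Our standing assumptions are
\begin{gather}
d\,\E(e^{-X})=1,\qquad \E(Xe^{-X})=0,\label{H1}\\
\E(e^{\delta X})+\E(e^{-(1+\delta)X})<\infty\quad\text{for some }\delta\in(0,\tfrac12].\label{H2}
\end{gather}
They imply that $\sigma^2:=d\,\E(X^2e^{-X})$ is positive and finite. Condition \eqref{H1} is the usual boundary case. An affine change of the weights reduces to it, for example, Gaussian weights, or weights in $\{0,1\}$ for which $0$ has probability $p\in(0,1/d)$. We call $X$ \emph{arithmetic} if it is carried by $h\mathbb Z$ for some $h>0$. After normalization, the second example is non-arithmetic for all but countably many $p$.

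The derivative martingale $D_n:=\sum_{|u|=n}V(u)e^{-V(u)}$ converges almost surely to a positive limit $D_\infty$ \cite{BK}. For non-lattice weights, A\"id\'ekon \cite{Aid} showed that $\min_{|u|=n}V(u)-\frac32\ln n$ converges to a Gumbel law shifted by means of $D_\infty$. The tail of $D_\infty$ was studied through the smoothing transform by Buraczewski \cite{Bur}, and through the global minimum of the walk by Madaule \cite{Mad}. We shall need it in the following form.

\begin{theorem}[Buraczewski, Iksanov and Mallein, \cite{BIM}]\label{BIM}
Assume \eqref{H1}, \eqref{H2} and that $X$ is non-arithmetic. Then $x\P(D_\infty>x)\to1$, and the following limit exists and is finite:
\[
c_D:=\lim_{x\to\infty}\big(\E\min(D_\infty,x)-\ln x\big).
\]
\end{theorem}

These results tell us where the minimum is. In this paper we ask what it costs to find it. An \emph{algorithm} for generation $n$ queries edges of the first $n$ generations one at a time, and learns the weight of each queried edge. Its choices may depend on the previous answers and on independent randomness. It may \emph{jump}, that is, query an edge whose ancestors have not been queried. After $\tau$ queries it stops and outputs a vertex $\uu$ with $|\uu|=n$, all of whose ancestral edges have been queried. (This last requirement costs at most $n$ queries.) The problem is to determine the best trade-off between $\tau$ and $V(\uu)$.

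Karp and Pearl \cite{KP} introduced the problem and showed that a vertex with $V(\uu)\le\eps n$ can be found in linear time. Aldous \cite{Ald} computed the speed of the greedy search. For Bernoulli weights, Pemantle \cite{Pem} proved that every algorithm needs at least $n\exp(c\,\eps^{-1/2})$ queries, by relating the cost to the survival of the walk killed above a line. For $s>0$, put
\begin{equation}\label{defY}
Y_s:=\inf_{\xi}\ \sup_{k\ge0}\,\big(V(\xi_k)-sk\big),\qquad L_s:=\frac{\pi\sigma}{\sqrt{2s}},
\end{equation}
where $\xi=(\xi_k)_{k\ge0}$ runs over the infinite rays from the root. The probability of survival below the line of slope $s$ is $\P(Y_s=0)$.

\begin{theorem}[Gantert, Hu and Shi, \cite{GHS}]\label{GHS}
Under \eqref{H1} and \eqref{H2}, $\ln\P(Y_s=0)\sim-L_s$ as $s\to0$.
\end{theorem}

\begin{remark}
As far as we know, the existing bounds for small $\eps$ identify only the logarithm of the optimal cost. Finer results concern one particular algorithm, the beam search, which keeps the $N$ lowest particles of each generation. Its speed was predicted in \cite{BD,BDMM} and obtained to first order in \cite{BG}; see also \cite{Mai} for its Brownian version.
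\end{remark}

Our answer is expressed through the function
\begin{equation}\label{defLambda}
\Lambda(s):=\E\,(s-X-Y_s)_+,\qquad s>0,
\end{equation}
where $X$ and $Y_s$ are independent. Let $(S_n)$ be the centred random walk with step law $\mu(\mathrm dx):=d\,e^{-x}\P(X\in \mathrm dx)$. Let $H_+\ge0$ be its first weak ascending ladder height and $H_-<0$ its first strict descending ladder height. With $\gamma$ the Euler constant, define in the non-arithmetic case
\begin{equation}\label{defc}
\cc:=c_D+1-\gamma+\frac{\E(H_+^2)}{2\,\E(H_+)}+\ln\frac{1-\E(e^{H_-})}{2\pi^2d\;\E|H_-|}.
\end{equation}
Here are our two main results.

\begin{theorem}\label{main1}
Assume \eqref{H1} and \eqref{H2}. For $\eps>0$, let
\[
N^*(\eps):=\sup_{s>0}\frac{s-\eps}{\Lambda(s)}\in[1,\infty).
\]
Then, the supremum being over all algorithms,
\begin{equation}\label{threshold}
\lim_{n\to\infty}\ \sup\ \P\big(\tau\le Nn,\ V(\uu)\le\eps n\big)=
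\begin{cases}0&\text{if }N<N^*(\eps),\\ 1&\text{if }N>N^*(\eps).\end{cases}
\end{equation}
As $\eps\to0$, $N^*(\eps)\asymp\eps^{3/2}e^{L_\eps}$. If $X$ is non-arithmetic, then
\[
N^*(\eps)\sim e^{-\cc}\Big(\frac{\sqrt{2\eps}}{\pi\sigma}\Big)^{3}\exp\Big(\frac{\pi\sigma}{\sqrt{2\eps}}\Big).
\]
\end{theorem}

The second result allows the budget to depend on $n$ in an arbitrary way. For $N>1$, let
\[
m_n(N):=\inf\big\{\E V(\uu):\ \E\tau\le Nn\big\},\qquad \vv(N):=\sup_{s>0}\big(s-N\Lambda(s)\big).
\]

\begin{theorem}\label{main2}
Assume \eqref{H1} and \eqref{H2}. There is $C$ such that for all $n\ge1$ and $N>1$,
\begin{equation}\label{tradeoff}
n\,\vv(N)\le m_n(N)\le n\,\vv(N)+C\ln\ln(N+3).
\end{equation}
Moreover, as $N\to\infty$,
\begin{equation}\label{speed}
\vv(N)=\frac{\pi^2\sigma^2}{2\,(\ln N+3\ln\ln N+\cc_N)^2},
\end{equation}
where $\cc_N$ is bounded. If $X$ is non-arithmetic, then $\cc_N\to\cc$.
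\end{theorem}

\begin{remark}
\begin{enumerate}
\item The theorem gives $m_n(N)\sim\pi^2\sigma^2n/(2\ln^2N)$ whenever $1\ll\ln N\ll\sqrt{n/\ln n}$. This includes every budget $n^{1+a}$ with $a>0$. At $\ln N=\sqrt{n/\ln n}$ it gives $m_n(N)=O(\ln n)$, which is the order of the true minimum.
\item The expression $\ln N+3\ln\ln N$ is the one predicted in \cite{BDMM} for the beam search. By \eqref{speed}, no algorithm can improve on it by more than an additive constant.
\item We do not identify the error term in \eqref{tradeoff}, nor the behaviour of $\cc_N$ for arithmetic weights.
\end{enumerate}
\end{remark}

Instead of bounding the number of queries, we put a price on each of them. The problem then becomes exactly solvable.

\subsection{The price of a query}

For $\lambda\ge0$, let
\[
F_n(\lambda):=\inf\,\E\big(V(\uu)+\lambda\tau\big),
\]
the infimum being over all algorithms. Call a vertex \emph{active} if all its ancestral edges have been queried and some edge to one of its children has not. The \emph{greedy search of slope $s$} repeatedly picks an active vertex $u$ minimizing $V(u)-s|u|$. It outputs $u$ if $|u|=n$, and otherwise it queries a new edge from $u$ to a child.

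\begin{theorem}\label{price}
Assume \eqref{H1} and \eqref{H2}, and let $s>0$, $n\ge1$. Then $F_n(\Lambda(s))\ge sn$, whereas the greedy search of slope $s$ satisfies
\[
\E\big(V(\uu)+\Lambda(s)\tau\big)\le sn+\E Y_s<\infty.
\]
Moreover, for every algorithm and all $t,a>0$,
\begin{equation}\label{deviation}
\P\big(\tau\le t,\ V(\uu)\le sn-\Lambda(s)t-a\big)\le\frac{t\Var(X)}{a^2}.
\end{equation}
\end{theorem}

The greedy search, and the computation showing that its speed is of the form \eqref{defLambda}, are due to Aldous \cite{Ald}. The lower bound uses the indices of Weitzman \cite{Wei}, in the form of capped values found in \cite{KWW}. For algorithms that do not jump, index rules on trees are known to be optimal \cite{KO,BFLL}. The new step is Theorem \ref{nojump}: on any finite tree with i.i.d.\ weights, jumping never helps.

It remains to estimate $\Lambda(s)$ and the error term.

\begin{theorem}\label{asympt}
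Assume \eqref{H1} and \eqref{H2}. As $s\to0$, $\Lambda(s)\asymp e^{-L_s}$. If $X$ is non-arithmetic, then
\[
\Lambda(s)\sim\pi^2\sigma^2e^{\cc-1}\,e^{-L_s}.
\]
\end{theorem}

This is a discrete counterpart of the survival estimate predicted in \cite{DS} and proved for branching Brownian motion in \cite{BBS}. Our proof evaluates a Laplace transform at a zero of the linearized equation, in the spirit of \cite{BBD}.

\begin{proposition}\label{logerror}
Assume \eqref{H1} and \eqref{H2}. There is $C$ such that for all $s>0$ and $n\ge1$,
\[
F_n(\Lambda(s))\le sn+C\ln(2+1/s).
\]
\end{proposition}

The main results follow from these three statements.

\medskip
\noindent{\it Proof of Theorem \ref{main2}.}
An algorithm can be continued from its output by a second one, so $F_n(\lambda)$ is subadditive in $n$. Let $F(\lambda):=\lim_nF_n(\lambda)/n$. This function is concave. We have $F_n(0)\ge0$ by Jensen's inequality and \eqref{H1}, and $\tau\ge n$, so $F(\lambda)-\lambda$ is nonnegative and nondecreasing. It is at most $\E X$, as one sees by following a fixed path. Theorem \ref{price} gives $F(\Lambda(s))=s$ for every $s>0$. Hence $F$ is an increasing bijection of $(0,\infty)$ with inverse $\Lambda$, and
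\begin{equation}\label{legendre}
\vv(N)=\sup_{\lambda>0}\big(F(\lambda)-N\lambda\big)\le\E X.
\end{equation}

We first prove \eqref{speed}. Put $\kappa:=\pi^2\sigma^2$ and $L_0:=\ln N+3\ln\ln N$, and define $t$ by $L_s=L_0+t$. Since $s=\kappa/(2L_s^2)$, we have uniformly for bounded $t$
\[
s-N\Lambda(s)=\frac{\kappa}{2L_0^2}-\frac{\kappa}{L_0^3}\Big(t+\frac{e^{L_s}\Lambda(s)}{\kappa}\,e^{-t}+o(1)\Big).
\]
By Theorem \ref{asympt}, $e^{L_s}\Lambda(s)$ stays in a compact subset of $(0,\infty)$. The left-hand side is unimodal in $s$, by the concavity in \eqref{legendre}, so its supremum is reached at a bounded $t$. Since $\min_t(t+ce^{-t})=1+\ln c$, we obtain \eqref{speed}, with $\cc_N\to\cc$ in the non-arithmetic case.

The lower bound in \eqref{tradeoff} is immediate from $F_n(\Lambda(s))\ge sn$. For the upper bound, note that $m_n$ is convex and nonincreasing, because algorithms may be randomized. A supporting line at $N$ provides $\lambda\ge0$ with $m_n(N)=F_n(\lambda)-\lambda Nn$. Let $s_1:=\vv(N)>0$. If $\lambda\le\Lambda(s_1)$, then $m_n(N)\le F_n(\Lambda(s_1))$. Otherwise $\lambda=\Lambda(s)$ for some $s>s_1$. In both cases Proposition \ref{logerror} yields
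\[
m_n(N)\le n\,\vv(N)+C\ln(2+1/s_1),
\]
and $1/s_1\le C\ln^2(N+3)$ by \eqref{speed}. \hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{main1}.}
Since $\Lambda(s)\le s+\E|X|$, we have $N^*(\eps)\ge1$. By definition, $N^*(\eps)\le N$ if and only if $\vv(N)\le\eps$. Inverting \eqref{speed} shows that $N^*(\eps)$ is finite and gives its asymptotics.

If $N<N^*(\eps)$, choose $s$ with $s-\eps-N\Lambda(s)>0$. Then \eqref{deviation} bounds the probability in \eqref{threshold} by $C/n$.

If $N>N^*(\eps)$, take $N'\in(N^*(\eps),N)$. For $s\ge\eps/2$ we have
\[
s-N'\Lambda(s)\le\eps-(N'-N^*(\eps))\Lambda(\eps/2),
\]
so $\vv(N')<\eps$. By \eqref{tradeoff}, there are $k$ and an algorithm for generation $k$ with $\E\tau\le N'k$ and $\E V(\uu)<\eps k$. Run it repeatedly, each time from the previous output, and cross the last generations (fewer than $k$) along a fixed path. The runs are i.i.d., and the law of large numbers ends the proof. \hfill$\Box$

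\paragraph{}Section \ref{sec2} gathers the facts we use on the associated random walk and on travelling waves. Theorem \ref{price} is proved in Section \ref{sec3}, Theorem \ref{asympt} in Section \ref{sec4}, and Proposition \ref{logerror} in Section \ref{sec5}.

\paragraph{Convention:} The positive constants $c,C$ depend only on $d$ and the law of $X$, and their values vary from line to line. We write $f\asymp g$ when $cg\le f\le Cg$. When $s$ is fixed, $L:=L_s$ and $U(u):=V(u)-s|u|$. We set $\varphi(t):=1-(1-t)^d$, $\Phi(z):=\ln(d\,\E e^{-zX})$ and $\hat f(z):=\int_\R e^{-zx}f(x)\,\mathrm dx$.

\section{Preliminaries}\label{sec2}

\subsection{The associated random walk}

The variable $S_1$ is centred, has variance $\sigma^2$, and satisfies $\E e^{\delta|S_1|}<\infty$. In particular $\P(X<0)>0$. For every measurable $G\ge0$,
\begin{equation}\label{mto}
\E\sum_{|u|=n}G\big(V(u_1),\dots,V(u_n)\big)=\E\big(e^{S_n}G(S_1,\dots,S_n)\big),
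\end{equation}
where $u_j$ is the ancestor of $u$ in generation $j$.

Let $\mu_\pm$ be the laws of $H_\pm$. By \cite[Chapter XII]{Fel}, they have exponential moments of every order smaller than $\delta$, and they satisfy the Wiener--Hopf identity
\begin{equation}\label{WH}
\delta_0-\mu=(\delta_0-\mu_-)*(\delta_0-\mu_+).
\end{equation}
Set $\beta_\pm:=\E(H_\pm^2)/(2\E|H_\pm|)$. Expanding the transforms in \eqref{WH} gives, as $t\to0$,
\begin{equation}\label{expS}
\E e^{tS_1}-1=\frac{\sigma^2t^2}{2}\Big(1+(\beta_+-\beta_-)t+O(t^2)\Big).
\end{equation}
Identity \eqref{WH} also shows that $H_-$ is non-arithmetic when $X$ is. In that case we shall use the following theorem of Lau and Rao \cite{LR}: \emph{if $\psi\ge0$ is locally integrable on $[0,\infty)$ and $\psi(x)=\E\psi(x+|H_-|)$ for almost every $x>0$, then $\psi$ is almost everywhere constant.}

\subsection{The critical travelling wave}

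Assume in this subsection that $X$ is non-arithmetic, and let
\[
Q(y):=1-\E\exp(-e^yD_\infty).
\]
It satisfies $Q(y)=\varphi(\E Q(y-X))$. The following converse is proved in \cite{ABM}; see also \cite{AM}.

\begin{lemma}[\cite{ABM}]\label{unique}
Let $f:\R\to[0,1]$ be nondecreasing and left-continuous, with $f(-\infty)=0$ and $f\not\equiv0$. If $f(y)=\varphi(\E f(y-X))$ for all $y$, then $f$ is a translate of $Q$.
\end{lemma}

Theorem \ref{BIM} and dominated convergence give, as $y\to-\infty$,
\[
e^{-y}Q(y)=\int_0^\infty e^{-t}\,\E\min(D_\infty,te^{-y})\,\mathrm dt=-y+c_D-\gamma+o(1).
\]
Consequently,
\begin{equation}\label{Qhat}
\hat Q(1-t)=t^{-2}+(c_D-\gamma)\,t^{-1}+o(t^{-1})\qquad\text{as }t\downarrow0.
\end{equation}

\subsection{The lowest barrier that a ray can respect}

Decomposing \eqref{defY} at the first generation gives
\begin{equation}\label{RDE}
Y_s=\min_{i\le d}\,\max\big(0,\ X_i-s+Y_s^{(i)}\big),
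\end{equation}
where the $X_i$ and the $Y_s^{(i)}$ are independent copies of $X$ and $Y_s$. Put
\[
q_s(x):=\P(Y_s\le x),\qquad p_s(x):=\E\,q_s(x+s-X),\qquad \ell_s:=\inf\{x:q_s(x)\ge1/2\}.
\]
Then \eqref{RDE} and \eqref{defLambda} read
\begin{equation}\label{eqq}
q_s=\varphi(p_s)\1_{[0,\infty)},\qquad \Lambda(s)=\int_{-\infty}^0p_s(x)\,\mathrm dx.
\end{equation}

\begin{lemma}\label{meanY}
For every $s>0$ we have $\Lambda(s)\in(0,\infty)$, $\ell_s<\infty$ and $\E Y_s\le\ell_s+2d\,\E X_+$.
\end{lemma}

\noindent{\it Proof of Lemma \ref{meanY}.}
Theorem \ref{GHS} and the monotonicity in $s$ give $q_s(0)>0$, hence $\Lambda(s)>0$; and $\Lambda(s)\le s+\E|X|$. The number $\P(Y_s<\infty)$ is a positive fixed point of $\varphi$, so it equals $1$.

Let $Y^n:=\min_{|u|=n}\max_{0\le j\le n}U(u_j)$. These variables are integrable, and they increase to $Y_s$ by compactness of the set of rays. As in \eqref{RDE},
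\[
Y^n\le Y^{n+1}\le\sum_{i\le d}(X_i)_++\min_{i\le d}Y^{n,(i)}.
\]
Since $\P(Y^n>x)\le1/2$ for $x\ge\ell_s$, this gives
\[
\E(Y^n-\ell_s)_+\le d\,\E X_++\int_{\ell_s}^\infty\P(Y^n>x)^d\,\mathrm dx\le d\,\E X_++\tfrac12\,\E(Y^n-\ell_s)_+.
\]
Rearrange and let $n\to\infty$. \hfill$\Box$

\section{The optimal search on a finite tree}\label{sec3}

\subsection{Jumping never helps}

In this subsection we use only that the weights are i.i.d.\ and integrable. Fix $\lambda>0$. A \emph{search problem} $\cP$ is a finite rooted tree together with constants $c_u\in(-\infty,\infty]$ attached to its vertices, finite at the leaves. An algorithm queries edges in any order, outputs a vertex $\uu$ whose ancestral edges have all been queried (the root is allowed), and pays $V(\uu)+c_\uu+\lambda\tau$. Let $\val(\cP)$ be the infimum of the expected payment. It is nondecreasing in the constants, and adding $x$ to some of them changes it by at most $|x|$.

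Suppose that an edge $e$, from $u$ to its child $w$, is queried and has weight $x$. What remains is again a search problem, denoted by $\cP^{e,x}$. It is obtained by adding $x$ to the constants of $w$ and of its descendants, then merging $u$ and $w$ and keeping the smaller of their two constants. Conditioning on the first action gives
\begin{equation}\label{bellman}
\val(\cP)=\min\Big(c_\varnothing,\ \lambda+\min_e\E\val(\cP^{e,X})\Big),
\end{equation}
where $e$ runs over \emph{all} the edges.

We define integrable random variables from the leaves upwards. For a vertex $u$, and for an edge $e$ leading down to $w$, put
\begin{equation}\label{capped}
Z_u:=\min\Big(c_u,\ \min_{e\text{ from }u\text{ to a child}}\bar Z_e\Big),\qquad Z_e:=X_e+Z_w,\qquad \bar Z_e:=\max(g_e,Z_e),
\end{equation}
where the \emph{index} $g_e$ is the unique solution of $\E(g_e-Z_e)_+=\lambda$. Treating the cases $z\le g_e$ and $z\ge g_e$ separately, one gets
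\begin{equation}\label{capid}
\E\min(z,\bar Z_e)=\min\big(z,\ \lambda+\E\min(z,Z_e)\big),\qquad z\in(-\infty,\infty],
\end{equation}
and the second term achieves the minimum when $z\ge g_e$. Adding $x$ to all the constants of a subtree adds $x$ to its variables and to its indices. Hence the variables of $\cP^{e,x}$ are given by \eqref{capped} with $\bar Z_e$ replaced by $x+Z_w$, the indices of the ancestors of $e$ being recomputed.

\begin{theorem}\label{nojump}
For every search problem, $\val(\cP)=\E Z_\varnothing$. An optimal first action is to stop if $c_\varnothing$ is at most the index of every edge at the root, and otherwise to query the edge at the root with the smallest index. In particular, there is an optimal algorithm which never jumps.
\end{theorem}

\noindent{\it Proof of Theorem \ref{nojump}.}
We argue by induction on the number of edges, the case of no edge being clear. Since $\E Z_\varnothing\le c_\varnothing$, by \eqref{bellman} it suffices to prove that for every edge $e$,
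\begin{equation}\label{goal}
\E Z_\varnothing\le\lambda+\E\val(\cP^{e,X}),
\end{equation}
and that the announced action achieves the value $\E Z_\varnothing$.

Let $e_0$ be the edge at the root which is equal to $e$ or is an ancestor of $e$, and let $w_0$ be its lower end. Write $Z_\varnothing=\min(Z',\bar Z_{e_0})$, where $Z'$ accounts for $c_\varnothing$ and for the other edges at the root. The variable $Z'$ is independent of the branch of $e_0$, and it is not affected by the query of $e$.

\smallskip
\emph{Case $e=e_0$.} By the induction hypothesis, the right-hand side of \eqref{goal} is $\lambda+\E\min(Z',Z_{e_0})$. So \eqref{goal} follows from \eqref{capid}, with equality if $Z'\ge g_{e_0}$ almost surely. This is the case when $e_0$ has the smallest index at the root and $g_{e_0}\le c_\varnothing$. If instead $c_\varnothing$ is at most all these indices, then $Z_\varnothing=c_\varnothing$. Thus the announced action achieves $\E Z_\varnothing$.

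\smallskip
\emph{Case $e\ne e_0$.} Let a superscript $b$ denote the variables of $\cP^{e,b}$, and let $X,X'$ be independent weights, independent of everything else. By the induction hypothesis, and after conditioning on $Z'=z$, it is enough to prove that
\begin{equation}\label{goal2}
\E\min(z,\bar Z_{e_0}^{X'})\ge\E\min(z,\bar Z_{e_0})-\lambda,\qquad z\in(-\infty,\infty].
\end{equation}
Let $\cQ$ be the problem made of the branch of $e_0$ alone, with constant $z$ at the root. Let $J(a,b)$ be the value of the problem that remains from $\cQ$ when $e_0$ has weight $a$ and $e$ has weight $b$. The induction hypothesis and \eqref{bellman} give
\begin{equation}\label{J1}
J(a,b)=\E\min(z,a+Z_{w_0}^b),\qquad \lambda+\E J(a,X')\ge\val(\cQ^{e_0,a})=\E\min(z,a+Z_{w_0}).
\end{equation}
The function $J$ is nondecreasing in $b$. Moreover,
\begin{equation}\label{J2}
J(a,b)\le J(b,a)\qquad\text{whenever }a\le b.
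\end{equation}
Indeed, the constants below $e$ receive $a+b$ in both problems. The other constants below $e_0$ receive $a$ in the first problem and $b$ in the second.

Let $I:=\{b:\lambda+\E J(X,b)<z\}$. By monotonicity, every point of $I$ is smaller than every point outside $I$. Exchanging $X$ and $X'$ and using \eqref{J2}, we get
\[
\E\big[J(X,X');X'\in I\big]-\E\big[J(X,X');X\in I\big]=\E\big[J(X',X)-J(X,X');\,X\in I,\,X'\notin I\big]\ge0.
\]
We now apply \eqref{capid} in $\cP^{e,b}$, then this inequality, then \eqref{J1}:
\begin{align*}
\E\min(z,\bar Z_{e_0}^{X'})&=z\,\P(X'\notin I)+\E\big[\lambda+J(X,X');\,X'\in I\big]\\
&\ge z\,\P(X\notin I)+\E\big[\lambda+J(X,X');\,X\in I\big]\\
&\ge z\,\P(X_{e_0}\notin I)+\E\big[\min(z,Z_{e_0});\,X_{e_0}\in I\big]\ \ge\ \E\min(z,Z_{e_0}).
\end{align*}
(If $z=\infty$, then $I=\R$ and the terms $z\,\P(\cdot\notin I)$ are absent.) By \eqref{capid}, the last expression is at least $\E\min(z,\bar Z_{e_0})-\lambda$. This proves \eqref{goal2}. \hfill$\Box$

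\subsection{Proof of Theorem \ref{price}}\label{sec32}

Fix $s>0$ and take $\lambda=\Lambda(s)$. For an integrable random variable $Z$, let $\cT Z$ have the law of
\[
\min_{i\le d}\,\max\big(g,\ X_i-s+Z^{(i)}\big),\qquad\text{where}\quad\E(g-X+s-Z)_+=\lambda.
\]
Here $X_i,Z^{(i)}$ are independent copies of $X,Z$. This is a travelling wave recursion with a cut-off in the left tail, of the kind introduced in \cite{BD}.

Apply Theorem \ref{nojump} to the first $n$ generations of $\T$, with constant $-sn$ at the leaves, $z$ at the root and $+\infty$ elsewhere. For $z=\infty$ and for finite $z$ we get respectively
\begin{equation}\label{values}
F_n(\lambda)=sn+\E(\cT^n0),\qquad \E(z-\cT^n0)_+=\sup\,\E\big[(z-U(\uu))_+-\lambda\tau\big].
\end{equation}
In the second formula the algorithm is allowed to give up, in which case $(z-U(\uu))_+$ is replaced by $0$.

Write $Z\preceq\tilde Z$ if $\E\min(z,Z)\le\E\min(z,\tilde Z)$ for all $z\in\R$. This implies $\E Z\le\E\tilde Z$. The order is preserved by adding an independent variable, by taking the minimum with an independent variable, and, thanks to \eqref{capid}, by capping at the index. Hence $\cT$ preserves $\preceq$. It also commutes with translations. Finally, \eqref{defLambda} says that $g=0$ when $Z=Y_s$, so \eqref{RDE} says that
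\begin{equation}\label{fixed}
\cT Y_s=Y_s\quad\text{in law}.
\end{equation}

\smallskip
\emph{The lower bound.} Jensen's inequality gives $Y_s-\E Y_s\preceq0$. By \eqref{fixed}, $Y_s-\E Y_s\preceq\cT^n0$. Therefore $\E(\cT^n0)\ge0$, which means $F_n(\lambda)\ge sn$.

\smallskip
\emph{The deviation inequality.} Let $\cP_0$ be the problem defining $F_n(\lambda)$, and let $\cP_j$ be the problem that remains after $j$ queries of the algorithm. Let $\theta:=\min(\tau,\lfloor t\rfloor)$. By \eqref{bellman}, the process $\val(\cP_j)+\lambda j$ stopped at $\theta$ is a submartingale. Since $x\mapsto\val(\cP^{e,x})$ is $1$-Lipschitz, the increments of its martingale part $M$ have conditional variance at most $\Var(X)$. So
\[
\val(\cP_\theta)+\lambda\theta\ge sn+M_\theta,\qquad\E M_\theta^2\le t\Var(X).
\]
On $\{\tau\le t\}$ we have $\val(\cP_\theta)\le V(\uu)$. The event in \eqref{deviation} thus implies $M_\theta\le-a$, and Chebyshev's inequality applies.

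\smallskip
\emph{The greedy search.} For an edge $e$ from $e^-$ down to $w$, let $\Upsilon_e:=X_e-s+Y_s^{(w)}$, where $Y_s^{(w)}$ is the variable \eqref{defY} for the infinite subtree rooted at $w$. After $j$ queries, let
\[
\Xi_j:=\min_e\big(U(e^-)+(\Upsilon_e)_+\big),
\]
the minimum being over the unqueried edges $e$ such that $e^-$ is active. Then $\Xi_0=Y_s$.

Suppose that the search now queries $e$. By \eqref{RDE}, the term of $e$ is replaced by $d$ terms whose minimum is $U(e^-)+\Upsilon_e$. All the other terms are at least $U(e^-)$, by the greedy rule. Hence $\Xi_j-\Xi_{j+1}=(-\Upsilon_e)_+$. This variable is independent of the first $j$ answers and has mean $\lambda$. Since $\tau$ is bounded, $\E\Xi_\tau=\E Y_s-\lambda\E\tau$. The greedy rule also gives $\Xi_\tau\ge U(\uu)=V(\uu)-sn$, and $\E Y_s<\infty$ by Lemma \ref{meanY}. \hfill$\Box$

\section{The price associated to a small slope}\label{sec4}

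This section proves Theorem \ref{asympt}. We split \eqref{eqq} into a linear part and two nonnegative losses:
\begin{equation}\label{split}
d\,p_s=q_s+A_s+B_s,\qquad A_s:=\big(d\,p_s-\varphi(p_s)\big)\1_{[0,\infty)},\qquad B_s:=d\,p_s\1_{(-\infty,0)}.
\end{equation}
Once weighted by $e^{-x}$, the first loss is concentrated near $\ell_s$ and the second near $0$. A single complex identity will give both their relative size and the distance between them.

\subsection{Upper and lower bounds for the growth of $q_s$}

\begin{lemma}\label{growth}
For every $\eta\in(0,1)$ there is $C_\eta$ such that, for all small enough $s$ and all $y\ge0$,
\begin{align}
q_s(x+y)&\le C_\eta\,e^{(1+\eta)y}q_s(x)&&\text{if }x\ge0,\label{up}\\
q_s(x-y)&\le C_\eta\,e^{-(1-\eta)y}q_s(x)&&\text{if }x\le\ell_s.\label{down}
\end{align}
Moreover $\ell_s\sim L_s$ as $s\to0$.
\end{lemma}

\noindent{\it Proof of Lemma \ref{growth}.}
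Fix $a>0$ with $\P(X\le-a)>0$. For $x\ge0$ we have $q_s(x)\ge p_s(x)\ge\P(X\le-a)q_s(x+a)$. Hence
\begin{equation}\label{harnack}
q_s(x+y)\le e^{C(1+y)}q_s(x),\qquad x,y\ge0.
\end{equation}
Let $h$ be the span of $X$ if $X$ is arithmetic, and $h:=1$ otherwise.

Consider sequences $s_j\to0$ and $x_j\to\infty$ such that $q_{s_j}(x_j)\to0$. By \eqref{harnack} and Helly's theorem, along a subsequence $q_{s_j}(x_j+\cdot)/q_{s_j}(x_j)$ converges to a finite nondecreasing function $f$ at the continuity points of $f$, and $f(0-)\le1\le f(0+)$. For fixed $y$ we have $p_{s_j}(x_j+y)\le q_{s_j}(x_j+y)\to0$, and $\varphi(t)\sim d\,t$ at $0$. So \eqref{eqq} and Fatou's lemma give $f(y)\ge d\,\E f(y-X)$ for almost every $y$. In other words, $\rho(y):=e^{-y}f(y)$ satisfies $\rho(y)\ge\E\rho(y-S_1)$ almost everywhere.

Let $\tilde\rho$ be the convolution of $\rho$ with a continuous, compactly supported probability density. Then $\tilde\rho(y-S_n)$ is a nonnegative supermartingale, so it converges. The centred walk $S$ visits infinitely often every neighbourhood of $0$ and of $h$. Hence $\tilde\rho$ is $h$-periodic, and it follows that $f(y+h)=e^hf(y)$ almost everywhere. By monotonicity, for every integer $k\ge1$,
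\[
e^{(k-1)h}\le f(kh-)\le f(kh+)\le e^{(k+1)h}.
\]

Take $\Delta:=kh$ with $k>1/\eta$. We have proved that there are $x_0$ and $t_0\in(0,1/2)$ such that, for small $s$,
\begin{equation}\label{onestep}
e^{(1-\eta)\Delta}\le\frac{q_s(x+\Delta)}{q_s(x)}\le e^{(1+\eta)\Delta}\qquad\text{if }x\ge x_0\text{ and }q_s(x)\le t_0.
\end{equation}
To get \eqref{up}, iterate \eqref{onestep}. The steps starting in $[0,x_0)$ are controlled by \eqref{harnack}, and those starting where $q_s>t_0$ contribute in total a factor of at most $1/t_0$.

Inequality \eqref{down} follows in the same way, from \eqref{onestep} and monotonicity, once we know that the interval $\{x<\ell_s:q_s(x)>t_0\}$ has bounded length as $s\to0$. If it did not, then along a sequence it would contain subintervals of diverging length on which $q_s$ tends to a constant $t\in[t_0,1/2]$. At their midpoints \eqref{eqq} would give $t=\varphi(t)$, which is impossible.

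Finally, \eqref{up} and \eqref{down} yield
\[
(2C_\eta)^{-1}e^{-(1+\eta)\ell_s}\le q_s(0)\le C_\eta\, e^{-(1-\eta)\ell_s}.
\]
As $\eta$ is arbitrary, Theorem \ref{GHS} shows that $\ell_s\sim L_s$. \hfill$\Box$

\subsection{Proof of Theorem \ref{asympt}}

Define
\[
a_s(z):=\int_\R e^{-zy}A_s(\ell_s+y)\,\mathrm dy,\qquad b_s(z):=\frac{\hat B_s(z)}{q_s(0)}.
\]
Since $0\le d\,t-\varphi(t)\le d^2t^2$ and $t\le\varphi(t)$ on $[0,1]$, we have $A_s\le d^2q_s^2$. Using \eqref{down} with $\eta=1/4$, and \eqref{up} with $\eta=\delta$, we get for small $s$
\begin{equation}\label{domin}
A_s(\ell_s+y)\le C\min(1,e^{3y/2}),\qquad B_s(x)\le Cq_s(0)\,e^{(1+\delta)x}\1_{\{x<0\}}.
\end{equation}
So $a_s$ and $b_s$ are analytic and uniformly bounded on the disc $|z-1|\le\delta/2$. In the other direction, $A_s\ge c$ on $[\ell_s,\infty)$, and $B_s\ge cq_s(0)$ on $[-a,0)$, with $a$ as in the previous proof. Therefore $a_s(1)$, $b_s(1)$ and $b_s(0)$ stay in a compact subset of $(0,\infty)$.

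Taking Laplace transforms in \eqref{split}, we find on that disc
\begin{equation}\label{laplace}
\big(e^{\Phi(z)+sz}-1\big)\,\hat q_s(z)=e^{-z\ell_s}a_s(z)+q_s(0)\,b_s(z).
\end{equation}
The function $\Phi(z)/z$ is analytic near $1$, real on the real axis, and equivalent to $\sigma^2(z-1)^2/2$. Hence there is a convergent series $\zeta(t)=1+t+\cdots$ with real coefficients such that $\Phi(\zeta(t))/\zeta(t)=\sigma^2t^2/2$. The point $z_s:=\zeta(i\pi/L)$ satisfies
\[
\Phi(z_s)+sz_s=0,\qquad\operatorname{Re}z_s=1+O(L^{-2}),\qquad\omega_s:=\operatorname{Im}z_s=\frac\pi L+O(L^{-3}).
\]
The left-hand side of \eqref{laplace} vanishes at $z_s$, so
\[
e^{-z_s\ell_s}a_s(z_s)=-q_s(0)\,b_s(z_s).
\]
Now $a_s(z_s)=a_s(1)\exp\big(i\omega_sa_s'(1)/a_s(1)+O(L^{-2})\big)$, and likewise for $b_s$. Comparing arguments,
\[
\omega_s\Big(\ell_s-\frac{a_s'(1)}{a_s(1)}+\frac{b_s'(1)}{b_s(1)}\Big)+O(L^{-2})\in\pi+2\pi\mathbb Z.
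\]
Since $\ell_s\sim L$, this odd multiple of $\pi$ is $\pi$ itself. Comparing also the moduli, we obtain
\begin{equation}\label{position}
\ell_s=L+\frac{a_s'(1)}{a_s(1)}-\frac{b_s'(1)}{b_s(1)}+O(L^{-1}),\qquad q_s(0)\,b_s(1)\sim e^{-\ell_s}a_s(1).
\end{equation}
By \eqref{eqq}, $d\,\Lambda(s)=q_s(0)b_s(0)$. Thus
\begin{equation}\label{product}
d\,\Lambda(s)\sim\Big[a_s(1)\,e^{-a_s'(1)/a_s(1)}\Big]\,\Big[\frac{b_s(0)}{b_s(1)}\,e^{b_s'(1)/b_s(1)}\Big]\,e^{-L}.
\end{equation}
Both brackets stay in a compact subset of $(0,\infty)$, which proves $\Lambda(s)\asymp e^{-L}$. In the non-arithmetic case, their limits are given by two lemmas, proved in the next subsection.

\begin{lemma}\label{tip}
If $X$ is non-arithmetic, the first bracket in \eqref{product} tends to $\frac{\sigma^2}2\,e^{c_D-\gamma+\beta_+-\beta_-}$.
\end{lemma}

\begin{lemma}\label{barrier}
If $X$ is non-arithmetic, the second bracket in \eqref{product} tends to $\frac{1-\E e^{H_-}}{\E|H_-|}\,e^{\beta_-}$.
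\end{lemma}

By \eqref{defc}, the product of these two limits is $d\,\pi^2\sigma^2e^{\cc-1}$. This ends the proof of Theorem \ref{asympt}. \hfill$\Box$

\medskip
We record two consequences for later use; they also hold for arithmetic weights. For small $s$,
\begin{equation}\label{conseq}
\E Y_s\le L+C,\qquad q_s(x)\le CL^2e^{x-L}\quad(x\in\R).
\end{equation}
The first comes from Lemma \ref{meanY} and \eqref{position}. For the second, \eqref{laplace} at $z=1$ and \eqref{position} give $\hat q_s(1)\le Cs^{-1}e^{-L}$, and $e^{-x}q_s(x)\le\hat q_s(1)$ because $q_s$ is nondecreasing.

\subsection{Proof of Lemma \ref{tip} and Lemma \ref{barrier}}

In both proofs it suffices to find, in every sequence $s\to0$, a subsequence along which the stated limit holds.

\medskip
\noindent{\it Proof of Lemma \ref{tip}.}
Along a subsequence, $q_s(\ell_s+\cdot)$ converges to a nondecreasing left-continuous function $f$ at the continuity points of $f$. As $\ell_s\to\infty$, \eqref{eqq} gives $f(y)=\varphi(\E f(y-X))$ almost everywhere, hence everywhere by left-continuity. We have $f\le1/2$ on $(-\infty,0)$ and $f\ge1/2$ on $(0,\infty)$. The limit $f(-\infty)$ is a fixed point of $\varphi$, so it is $0$. By Lemma \ref{unique}, $f=Q(\cdot+y_0)$ for some $y_0$.

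Put $A(y):=d\,\E Q(y-X)-Q(y)$. Then $A_s(\ell_s+y)\to A(y+y_0)$, and \eqref{domin} shows that $a_s(z)\to e^{zy_0}\hat A(z)$ uniformly near $1$. The shift $y_0$ cancels in the first bracket, which therefore tends to $\hat A(1)\exp(-\hat A'(1)/\hat A(1))$. Finally, by \eqref{expS} and \eqref{Qhat}, as $t\downarrow0$,
\[
\hat A(1-t)=\big(\E e^{tS_1}-1\big)\hat Q(1-t)=\frac{\sigma^2}2\Big(1+(c_D-\gamma+\beta_+-\beta_-)t+o(t)\Big).
\]
This identifies $\hat A(1)$ and $\hat A'(1)$. \hfill$\Box$

\medskip
\noindent{\it Proof of Lemma \ref{barrier}.}
Along a subsequence, $q_s/q_s(0)$ converges almost everywhere to a nondecreasing function $f$. It vanishes on $(-\infty,0)$, and by \eqref{up} we have $1\le f(x)\le Ce^{(1+\delta/2)x}$ for $x>0$. Since $q_s(0)\to0$, dominated convergence in \eqref{split} shows that $B_s/q_s(0)$ converges almost everywhere to a function $B$ carried by $(-\infty,0)$, and that $d\,\E f(\cdot-X)=f+B$. With $\rho(x):=e^{-x}f(x)$, this reads
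\[
\rho-\mu*\rho=-e^{-x}B\qquad\text{almost everywhere}.
\]

Let $\psi:=\rho-\mu_+*\rho$, which vanishes on $(-\infty,0)$. For almost every $x>0$, the process $\rho(x-S_n)$ stopped at the first weak ascending ladder time is a nonnegative martingale, because $x-S_n>0$ before that time. By Fatou's lemma, $\psi\ge0$ almost everywhere. The bound $\rho(x)\le Ce^{\delta x/2}\1_{\{x\ge0\}}$ allows us to apply \eqref{WH}, which gives
\[
\psi(x)-\E\psi(x+|H_-|)=-e^{-x}B(x)\qquad\text{almost everywhere}.
\]
On $(0,\infty)$ the right-hand side vanishes, so $\psi$ equals a constant $c_0$ there, by the theorem of Lau and Rao. On $(-\infty,0)$ the same identity becomes $B(x)=c_0e^x\,\P(|H_-|>|x|)$. We have $c_0>0$ because $b_s(0)\ge c$. By \eqref{domin},
\[
b_s(z)\longrightarrow c_0\int_0^\infty e^{(z-1)t}\,\P(|H_-|>t)\,\mathrm dt
\]
at $z=0$, and uniformly near $z=1$. The integral equals $1-\E e^{H_-}$ at $0$ and $\E|H_-|$ at $1$, and its logarithmic derivative at $1$ is $\beta_-$. \hfill$\Box$

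\section{Proof of Proposition \ref{logerror}}\label{sec5}

The function $s\mapsto\E Y_s$ is nonincreasing, so by Theorem \ref{price} we only need to consider small $s$. We keep the notation of Subsection \ref{sec32}, with $\lambda=\Lambda(s)\le Ce^{-L}$. By \eqref{values}, we must show that
\begin{equation}\label{aim}
\E(\cT^n0)\le C\ln L\qquad\text{for all }n\ge1.
\end{equation}
For $n\le L^2$ we use an explicit algorithm. We then show that at time $\lfloor L^2\rfloor$ the recursion lies below a suitable translate of its fixed point.

Let $R\in[L/2,L]$. We consider integers $k$ and numbers $y$ such that
\begin{equation}\label{range}
y=0\ \text{ and }\ 1\le k\le L^2,\qquad\text{or}\qquad 0\le y\le R\ \text{ and }\ k=\lfloor L^2\rfloor.
\end{equation}
Let $r:=C_0\ln L$, with $C_0$ to be chosen. Call a vertex \emph{admissible} if $y+U$ stays in $[-r,R+r]$ along its ancestral line. The \emph{strip search} with parameters $(k,y,R)$ queries every edge leading down from an admissible vertex of generation less than $k$. It \emph{succeeds} if it finds an admissible $u$ with $|u|=k$ and $U(u)\le r-y$.

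\begin{lemma}\label{strip}
There are $C_0,C_1$ such that, for small $s$ and under \eqref{range}, the strip search succeeds with probability at least $L^{-C_1}e^{-y}$ and makes on average at most $L^{C_1}e^{R-y}$ queries.
\end{lemma}

\noindent{\it Proof of Lemma \ref{strip}.}
Note that $0\le sj\le\pi^2\sigma^2/2$ for $j\le k$. By \eqref{mto}, each generation contains on average at most $Ce^{R+r-y}$ admissible vertices. This bounds the number of queries.

Consider a Brownian motion of variance $\sigma^2$ started at $y$. Under \eqref{range}, the standard estimates for the heat kernel of an interval show that, with probability at least $cL^{-3}$, it stays in $[-1,R+1]$ up to time $k$ and ends in $[-1,1]$. Since $S_1$ has exponential moments, the Koml\'os--Major--Tusn\'ady coupling \cite{KMT} applies. For $C_0$ large enough, it keeps $y+S_j-sj$ within distance $r-1$ of this Brownian motion for all $j\le k$, outside an event of probability $L^{-4}$. Hence, by \eqref{mto}, the number $\mathcal N$ of successful vertices satisfies
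\[
\E\mathcal N\ge cL^{-3}e^{-y-r}.
\]

Condition on the ancestral line of a successful vertex $u$, and let $j<k$. Since $y+U(u_j)\ge-r$, the mean number of successful vertices that branch off at $u_j$ is at most $\E\#\{|w|=k-j:U(w)\le2r\}\le Ce^{2r}$. Thus $\E\mathcal N^2\le CL^2e^{2r}\E\mathcal N$. The Cauchy--Schwarz inequality gives $\P(\mathcal N>0)\ge cL^{-5}e^{-y-3r}$. \hfill$\Box$

\medskip
\noindent{\it Proof of Proposition \ref{logerror}.}
\emph{Step 1: $n\le L^2$.} Let $j$ be the smallest integer with $d^j\ge L^{C_1+1}$. If $n\le j$, following a fixed path gives \eqref{aim}. Otherwise, query the first $j$ generations entirely, and run the strip search with parameters $(n-j,0,L/2)$ in each of the $d^j$ subtrees.

All these searches fail with probability at most $e^{-L}$. In that case we follow a fixed path, which contributes at most $Cne^{-L/2}$ to $\E U(\uu)$, by the Cauchy--Schwarz inequality. If one of them succeeds, we obtain $U(\uu)\le\max_{|w|=j}V(w)+r$. The positive part of this maximum has mean at most $Cj$, by \eqref{H2}. Finally, $\lambda\E\tau\le L^Ce^{-L/2}$. By \eqref{values}, there is $C_2$ such that
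\begin{equation}\label{short}
\E(\cT^n0)\le C_2\ln L,\qquad n\le L^2.
\end{equation}

\emph{Step 2: comparison with the fixed point.} Let $k:=\lfloor L^2\rfloor$ and $\Gamma(z):=\E(z-\cT^k0)_+$. Take $R:=L-(2C_1+1)\ln L$, so that $\lambda L^{C_1}e^R\le\frac12L^{-C_1}$ for small $s$. Using the strip search in the second formula of \eqref{values}, we get
\begin{equation}\label{G1}
\Gamma(r+1-y)\ge\tfrac12L^{-C_1}e^{-y},\qquad0\le y\le R.
\end{equation}
Let $z_1:=1+\max(r,C_2\ln L)$. By \eqref{short} and Jensen's inequality,
\begin{equation}\label{G2}
\Gamma(z)\ge1+z-z_1,\qquad z\ge z_1.
\end{equation}
Now let $M:=C_3\ln L$ and
\[
\Gamma^*(z):=\E\big(z-(Y_s-L+M)\big)_+=\int_{-\infty}^{z+L-M}q_s(x)\,\mathrm dx.
\]
This function is $1$-Lipschitz and vanishes for $z\le M-L$. By \eqref{conseq}, $\Gamma^*(z)\le CL^2e^{z-M}$. For $C_3$ large enough, we deduce that $\Gamma^*\le\Gamma$ everywhere:
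\begin{itemize}
\item for $z\le r+1-R$, because $\Gamma^*(z)=0$;
\item for $r+1-R\le z\le r+1$, by \eqref{G1};
\item for $r+1\le z\le z_1$, because $\Gamma^*(z)\le\frac12L^{-C_1}\le\Gamma(r+1)\le\Gamma(z)$;
\item for $z\ge z_1$, by \eqref{G2}, since $\Gamma^*(z_1)\le1$.
\end{itemize}
As $\E\min(z,Z)=z-\E(z-Z)_+$, this means that $\cT^k0\preceq Y_s-L+M$. By \eqref{fixed} and the monotonicity of $\cT$, the same relation holds for $\cT^n0$ for every $n\ge k$. Taking expectations and using \eqref{conseq}, we obtain $\E(\cT^n0)\le M+C$. Together with \eqref{short}, this proves \eqref{aim}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Aid} E. A\"id\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41 (2013), 1362--1426.

\bibitem{Ald} D. Aldous. Greedy search on the binary tree with random edge-weights. \emph{Combin. Probab. Comput.} 1 (1992), 281--293.

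\bibitem{ABM} G. Alsmeyer, J. D. Biggins and M. Meiners. The functional equation of the smoothing transform. \emph{Ann. Probab.} 40 (2012), 2069--2105.

\bibitem{AM} G. Alsmeyer and B. Mallein. A simple method to find all solutions to the functional equation of the smoothing transform. \emph{J. Theoret. Probab.} 35 (2022).

\bibitem{BG} J. B\'erard and J.-B. Gou\'er\'e. Brunet--Derrida behavior of branching-selection particle systems on the line. \emph{Comm. Math. Phys.} 298 (2010), 323--342.

\bibitem{BBS} J. Berestycki, N. Berestycki and J. Schweinsberg. Survival of near-critical branching Brownian motion. \emph{J. Stat. Phys.} 143 (2011), 833--854.

\bibitem{BBD} J. Berestycki, \'E. Brunet and B. Derrida. A new approach to computing the asymptotics of the position of Fisher-KPP fronts. \emph{Europhys. Lett.} 122 (2018), 10001.

\bibitem{BK} J. D. Biggins and A. E. Kyprianou. Measure change in multitype branching. \emph{Adv. in Appl. Probab.} 36 (2004), 544--581.

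\bibitem{BFLL} S. Boodaghians, F. Fusco, P. Lazos and S. Leonardi. Pandora's box problem with order constraints. In \emph{Proc. ACM Conference on Economics and Computation}, 2020.

\bibitem{BD} \'E. Brunet and B. Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E} 56 (1997), 2597--2604.

\bibitem{BDMM} \'E. Brunet, B. Derrida, A. H. Mueller and S. Munier. Phenomenological theory giving the full statistics of the position of fluctuating pulled fronts. \emph{Phys. Rev. E} 73 (2006), 056126.

\bibitem{Bur} D. Buraczewski. On tails of fixed points of the smoothing transform in the boundary case. \emph{Stochastic Process. Appl.} 119 (2009), 3955--3961.

\bibitem{BIM} D. Buraczewski, A. Iksanov and B. Mallein. On the derivative martingale in a branching random walk. \emph{Ann. Probab.} 49 (2021), 1164--1204.

\bibitem{DS} B. Derrida and D. Simon. The survival probability of a branching random walk in presence of an absorbing wall. \emph{Europhys. Lett.} 78 (2007), 60006.

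\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, second edition. Wiley, 1971.

\bibitem{GHS} N. Gantert, Y. Hu and Z. Shi. Asymptotics for the survival probability in a killed branching random walk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 111--129.

\bibitem{KP} R. M. Karp and J. Pearl. Searching for an optimal path in a tree with random costs. \emph{Artificial Intelligence} 21 (1983), 99--116.

\bibitem{KO} G. Keller and A. Oldale. Branching bandits: a sequential search process with correlated pay-offs. \emph{J. Econom. Theory} 113 (2003), 302--315.

\bibitem{KWW} R. Kleinberg, B. Waggoner and E. G. Weyl. Descending price optimally coordinates search. In \emph{Proc. ACM Conference on Economics and Computation}, 2016.

\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. II. \emph{Z. Wahrsch. Verw. Gebiete} 34 (1976), 33--58.

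\bibitem{LR} K.-S. Lau and C. R. Rao. Integrated Cauchy functional equation and characterizations of the exponential law. \emph{Sankhy\=a Ser. A} 44 (1982), 72--90.

\bibitem{Mad} T. Madaule. The tail distribution of the Derivative martingale and the global minimum of the branching random walk. arXiv preprint, 2016.

\bibitem{Mai} P. Maillard. Speed and fluctuations of $N$-particle branching Brownian motion with spatial selection. \emph{Probab. Theory Related Fields} 166 (2016), 1061--1173.

\bibitem{Pem} R. Pemantle. Search cost for a nearly optimal path in a binary tree. \emph{Ann. Appl. Probab.} 19 (2009), 1273--1291.

\bibitem{Wei} M. L. Weitzman. Optimal search for the best alternative. \emph{Econometrica} 47 (1979), 641--654.

\end{thebibliography}

\end{document}
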